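\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\one{\mathbf{1}}
\def\op{\mathrm{op}}
\def\supp{\operatorname{supp}}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{On Universality of Reluctant Search in the Sherrington--Kirkpatrick Model with Lattice Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

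\begin{document}

\begin{abstract}
Reluctant search minimizes a spin glass Hamiltonian by always flipping the spin that gives the smallest improvement. Simulations suggest that this rule reaches the ground state energy of the Sherrington--Kirkpatrick model, and that its running time is sensitive to the law of the couplings. Liu and Kunisky conjectured that couplings supported on a lattice form a universality class, with a common running time exponent of about $1.6$.

We prove that this exponent is universal for symmetric, finitely supported lattice laws, and that its value is $3/2$. With ties broken uniformly at random, reluctant search on $n$ spins takes between $n^{3/2}/\operatorname{polylog} n$ and $O(n^{3/2})$ steps with high probability. The lower bound follows from a local limit law for the fields, valid at the resolution of single lattice sites for $\sqrt n/\operatorname{polylog} n$ sweeps. The proof compares the search with its time reversal, and bounds the entropy production using a discrete heat equation for the histogram of the fields.
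\end{abstract}

\maketitle

\section{Introduction}

Descent by single spin flips is the most elementary way to optimize a disordered energy landscape. Its behavior depends strongly on the rule that selects the next spin, and for the Sherrington--Kirkpatrick (SK) model most of what is known about such rules comes from simulation \cite{Parisi,BCDG,CGGUV,EBKZ,LK}.

Let $J\in\RR^{n\times n}$ be symmetric with zero diagonal. For $s\in\{\pm1\}^n$, define the energy and the local fields by
\[H(s)=-\tfrac12\, s^\top Js,\qquad \lambda(s)[i]=s[i]\cdot(Js)[i].\]
Flipping spin $i$ changes $H$ by $2\lambda(s)[i]$. Writing $\lambda_k=\lambda(s_k)$, \emph{reluctant search} is the iteration
\begin{equation}\label{eq:alg}
\begin{aligned}
j_k&\sim\operatorname{Unif}\big(\operatorname{argmax}_i\{\lambda_k[i]:\lambda_k[i]<0\}\big),\\
s_{k+1}&=s_k\text{ with spin $j_k$ flipped}.
\end{aligned}
\end{equation}
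It stops at the first time $T$ at which no field is negative. Parisi \cite{Parisi} observed that this rule finds lower energies than greedy descent. The larger experiments of Erba, Behrens, Krzakala and Zdeborov\'a \cite{EBKZ} are consistent with its reaching the ground state energy density, and these authors list the analytical description of such dynamics as an open problem.

For Gaussian couplings, the observed running time is of order $n^2$ \cite{BCDG,EBKZ}. Liu and Kunisky \cite{LK} found that the exponent changes when the couplings lie on a lattice, or in their terminology have \emph{positive discrepancy}. For five such laws and $n\le300$ they measured exponents between $1.65$ and $1.67$. Their Conjecture~1.9 can be summarized as follows:

\begin{center}
\emph{The running time exponent of reluctant search is the same, about $1.6$,\\ for all sufficiently nice coupling laws of positive discrepancy.}
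\end{center}

One direction is easy. For integer couplings each step lowers $H$ by at least 2, and the range of $H$ is $O(n^{3/2})$, so the exponent cannot exceed $3/2$. The question is whether the search is really this slow, since it takes larger steps whenever no field lies just below zero.

To answer it, one must follow the dynamics for about $\sqrt n$ sweeps (a sweep is $n$ flips), and resolve fields of typical size $\sqrt n$ down to single integers. Mean-field limits for Glauber, Langevin and sequential dynamics \cite{Grunwald,BAG,DGPZ} describe a bounded number of sweeps at macroscopic resolution. State evolution for approximate message passing \cite{Bolthausen,BLM} has been extended to long horizons, as in \cite{LFW}, but concerns updates that are regular at the macroscopic scale. The smoothed analysis of local max-cut \cite{ABPW,BCC} gives upper bounds only, for couplings with a density. We know of no earlier superlinear lower bound for \eqref{eq:alg} under any i.i.d.\ coupling law. The next example shows why a union bound over configurations does not provide one.

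\begin{example}[One flip can empty a level]\label{ex:empty}
Let the couplings be uniform on $\{\pm1\}$ and let $n$ be even, so that all fields are odd. Fix $s$ and a spin $j$ with field $-1$. Flipping $j$ subtracts $2J[i,j]s[i]s[j]$ from the field of each $i\ne j$. Suppose that $J[i,j]s[i]s[j]$ equals $+1$ for every $i$ with field $-3$, and equals $-1$ for every $i$ with field $+1$. After the flip, no spin has field $-1$. This coincidence involves only $O(\sqrt n)$ entries of $J$, so it is far more likely than $2^{-n}$.
\end{example}

We must therefore show that the trajectory avoids exceptional configurations, even though it reuses the columns of $J$ many times.

\subsection{Main results}

We consider symmetric lattice laws of finite support, and prove the following.
\begin{enumerate}
\item The running time is $n^{3/2}$ up to a polylogarithmic factor. This establishes the universality conjectured in \cite{LK} for a class containing all five lattice laws studied there, and corrects the value of the exponent.
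\item For the first $n^{3/2}/\operatorname{polylog} n$ steps, the number of spins with any given field stays close to its value at a uniformly random configuration. In the same period the search avoids any prescribed event that has probability at most $e^{-n/\log n}$ at the start.
\end{enumerate}
Section~\ref{sec:results} states these results and Section~\ref{sec:ideas} reduces them to three propositions. The appendices contain the complete proofs. We do not treat Gaussian couplings, for which the exponent $2$ remains conjectural.

\subsection{Notation and conventions}

Entries and submatrices are written $s[i]$, $J[i,j]$ and $J[A,B]$, and $[n]=\{1,\ldots,n\}$. For functions on $\ZZ$, we write $*$ for convolution, $\langle\cdot,\cdot\rangle$ for the $\ell^2$ inner product and $\|\cdot\|_p$ for the $\ell^p$ norm. For a random variable, $\|X\|_{L^2}=(\EE X^2)^{1/2}$.

Constants $C,c>0$ depend only on the coupling law, and $n$ is always large. The symbol $\Lambda$ stands for $(\log n)^{a}$, where $a$ is an absolute constant that may increase from line to line. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$, uniformly in the deterministic parameters that it contains. Polynomially many such statements then hold simultaneously w.o.p.

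\section{Universality of reluctant search}\label{sec:results}

\begin{assumption}\label{ass}
The entries $\{J[i,j]\}_{i<j}$ are i.i.d.\ with a law $\mu$ on $\ZZ$ that is symmetric, has finite support, and whose atoms have greatest common divisor 1. The initialization $s_0$ is uniform on $\{\pm1\}^n$ and independent of $J$.
\end{assumption}

Rescaling $J$ does not affect \eqref{eq:alg}, so this covers every non-degenerate, symmetric, finitely supported law of positive discrepancy. Since $\mu$ is symmetric, the law of $T$ is the same for every deterministic initialization.

\begin{definition}
Let $h=2$ if all atoms of $\mu$ are odd, and $h=1$ otherwise. The \emph{minimal level} is $d=2$ if $h=2$ and $n$ is odd, and $d=1$ otherwise. The \emph{histogram} of a configuration is
\[\rho(s)(x)=\#\{i:\lambda(s)[i]=x\},\qquad x\in\ZZ,\]
and $\rho_k=\rho(s_k)$. We write $\pi$ for the law of a sum of $n-1$ independent samples from $\mu$.
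\end{definition}

No field can lie in $(-d,0)$. At initialization $\EE\rho_0=n\pi$, and $n\pi(\pm d)$ is of order $\sqrt n$. Our first theorem determines the running time.

\begin{theorem}\label{thm:time}
There is an absolute constant $\kappa$ such that, under Assumption~\ref{ass},
\[\lim_{n\to\infty}\PP\Big[n^{3/2}(\log n)^{-\kappa}\le T\le Cn^{3/2}\Big]=1.\]
In particular, $\log T/\log n\to3/2$ in probability.
\end{theorem}

\begin{example}[The laws of \cite{LK}]
The laws of positive discrepancy in \cite[Table 1]{LK} are the Rademacher law, two sparsified Rademacher laws, and two symmetric laws on $\{-3,\ldots,3\}$ and $\{-4,\ldots,4\}$. After rescaling, each satisfies Assumption~\ref{ass} and so has exponent $3/2$.
\end{example}

The lower bound is a consequence of the following description of the trajectory.

\begin{theorem}\label{thm:local}
There is an absolute constant $\kappa$ for which the following holds under Assumption~\ref{ass}. Let $\cB_n$ be any deterministic set of pairs $(J,s)$ with $\PP[(J,s_0)\in\cB_n]\le e^{-n/\log n}$. With probability tending to 1, for all $k\le n^{3/2}(\log n)^{-\kappa}$, we have $k<T$ and
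\begin{enumerate}[(a)]
\item $\|\rho_k-n\pi\|_\infty\le\sqrt n/\log n$ and $H(s_{k+1})=H(s_k)-2d$,
\item $(J,s_k)\notin\cB_n$.
\end{enumerate}
\end{theorem}

\begin{remark}[Scope]
For lattice couplings the maximizer in \eqref{eq:alg} is typically not unique, and our proof uses that ties are broken uniformly at random. We do not prove the finer asymptotics $T\sim\alpha n^{\beta}$ proposed in \cite[Conjecture 1.3]{LK}, and we do not treat asymmetric or unbounded lattice laws.
\end{remark}

\section{Proof ideas}\label{sec:ideas}

Fix a large absolute constant $\kappa_0$, to be chosen last. The exponents hidden in $\Lambda$ will not depend on it. Set
\[t=\lceil(\log n)^{\kappa_0}\rceil,\qquad R=\text{the largest power of 2 not exceeding }n/t,\qquad K=\lfloor R^{3/2}\rfloor.\]
Let $\cC_k=\{i:\lambda_k[i]=-d\}$ and $N_k=|\cC_k|$, and let $\cF_k$ be generated by $J,s_0,\ldots,s_k$. Define $\tau$ as the first $k\le K$ at which one of the conditions
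\begin{align}
\|\rho_k-n\pi\|_\infty&\le\sqrt n/\log n,\label{G1}\\
\big|\cC_k\cap\{j_l:(k-R)_+\le l<k\}\big|&\le\sqrt n/\log n\label{G2}
\end{align}
fails, with $\tau=K+1$ if neither ever does. Our goal is to show $\PP[\tau\le K]\to0$. For $k<\tau$, Lemma~\ref{lem:kernel} gives
\[\|\rho_k\|_\infty\le C\sqrt n,\qquad \rho_k(\pm d)\ge c\sqrt n.\]
Hence $k<T$, and $j_k$ is uniform on $\cC_k$ given $\cF_k$.

\subsection{Time reversal}

Before time $\tau$, each step moves a spin from level $-d$ to level $+d$. Define the \emph{entropy production}
\[X_k=\sum_{l<k}\log\frac{\rho_{l+1}(d)}{\rho_l(-d)},\qquad k<\tau.\]
The following is a form of the fluctuation relation of \cite{Crooks,LS}.

\begin{lemma}\label{lem:reversal}
For any deterministic set $\cB$ of pairs $(J,s)$ and any $z\in\RR$,
\[\PP\big[\exists\,k<\tau:\ X_k\le z,\ (J,s_k)\in\cB\big]\le(K+1)\,e^z\,\PP[(J,s_0)\in\cB].\]
\end{lemma}
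\begin{proof}
Fix $J$ and $k$. A path $(s_0,\ldots,s_k)$ with $k<\tau$ has probability
\[2^{-n}\prod_{l<k}\rho_l(-d)^{-1}=2^{-n}e^{X_k}\prod_{l<k}\rho_{l+1}(d)^{-1}.\]
Consider the chain that starts at $s_k$ and repeatedly flips a uniformly chosen spin with field $+d$. The last product is the probability that this chain retraces the path. These products sum to at most 1 over paths with a given endpoint, so $\PP[k<\tau,\,X_k\le z,\,s_k=s\mid J]\le2^{-n}e^z$. Now sum over $s$ and $k$, and average over $J$.
\end{proof}

The summands of $X_k$ naturally fluctuate on the scale $n^{-1/4}$, so bounding them one by one could not reach beyond $n^{5/4}$ steps. Cancellation reduces their average to about $n^{-1/2}$.

\begin{proposition}\label{prop:entropy}
$\EE\max_{k<\tau}X_k\le\Lambda R$, where an empty maximum is 0.
\end{proposition}

Together, these two statements rule out macroscopic deviations, which have probability exponentially small in $n/\operatorname{polylog}n$. They do not rule out the microscopic deviations of Example~\ref{ex:empty}. For those we use the smoothing effect of the dynamics.

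\subsection{A heat equation for the histogram}

Let $p_u$ be the law of twice a sum of $u$ independent samples from $\mu$, and set $\nabla f(x)=f(x+2h)-f(x)$. If each flip used a fresh column of $J$, the fields would perform random walks with step law $p_1$.

To handle \eqref{G1} and \eqref{G2} together, we allow two kinds of \emph{marks}. Either $\chi_k[i]\equiv1$, or, for a fixed $k_0$ and for $k\ge k_0$, $\chi_k[i]=\one\{i\in\{j_{k_0},\ldots,j_{k-1}\}\}$. Define
\[\rho_k^\chi(x)=\sum_i\chi_k[i]\,\one\{\lambda_k[i]=x\},\qquad \eta_k^\chi=\one\{k<\tau\}\,(\rho^\chi_{k+1}-p_1*\rho^\chi_k),\]
and omit the superscript when $\chi\equiv1$. For $k'\le k\le\tau$ we have Duhamel's formula
\begin{equation}\label{eq:duhamel}
\rho^\chi_k=p_{k-k'}*\rho^\chi_{k'}+\sum_{l=k'}^{k-1}p_{k-1-l}*\eta^\chi_l.
\end{equation}
The main estimate of the paper bounds the noise in this formula.

\begin{proposition}\label{prop:noise}
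Let $1\le\ell\le R$, let $I$ be a deterministic interval of at most $\ell$ steps, and let $1\le L\le\sqrt\ell$ and $x_0\in\ZZ$. Suppose that the deterministic functions $\phi_k:\ZZ\to\RR$ satisfy
\begin{equation}\label{eq:test}
\|\nabla\phi_k\|_\infty\le1/L,\qquad|\phi_k(x)|\le n^{-10}\text{ for }|x-x_0|>L\log n.
\end{equation}
Then $S=\sum_{k\in I}\langle\phi_k,\eta_k^\chi\rangle$ satisfies
\[\|S\|_{L^2}\le\Lambda n^{1/4}\ell^{3/4},\qquad|S|\le\Lambda\big(n^{1/4}\ell^{3/4}+\sqrt n\big)\text{ w.o.p.}\]
\end{proposition}

The proof first averages over the choice of $j_k$, which leaves a bilinear form in a centered version of $J$. We bound this form for all admissible sequences of flips at once. The union bound is affordable because only about $\sqrt{n\ell}$ spins come near the relevant levels in $\ell$ steps.

The term $\sqrt n$ reflects Example~\ref{ex:empty}, and makes the tail bound useless for the last few steps. These are covered by a separate argument.

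\begin{proposition}\label{prop:short}
Fix $x$ and $k\ge t$, with $k\ge k_0+t$ for the second kind of marks. W.o.p., if $k\le\tau$, then $|\rho^\chi_k(x)-p_t*\rho^\chi_{k-t}(x)|\le\Lambda\sqrt{n/t}$.
\end{proposition}

Proposition~\ref{prop:noise} also yields the cancellation behind Proposition~\ref{prop:entropy}. Roughly, $X_k$ is the integral of $1/\rho_l(-d)$ against the partial sums of $\rho_l(d)-\rho_l(-d)$. In time, the first has H\"older exponent $1/4$ and the second has exponent $3/4$. This is the critical case of Young integration \cite{Young}, where only a logarithm is lost.

\appendix

\section{The noise estimate}\label{app:noise}

Let $M$ be the largest atom of $\mu$. For each atom $v$, let $Z_v$ be the matrix with zero diagonal and off-diagonal entries $\one\{J[i,j]=v\}-\mu(v)$. By Lemma~\ref{lem:sub}, there is an event $\cE$, depending only on $J$ and holding w.o.p., on which
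\begin{align}
&\|Z_v[A,B]\|_\op\le\sqrt{|A|+|B|}\,\log n\quad\text{for all $v$ and all }A,B\subseteq[n],\label{E1}\\
&\#\{i:|(Jy)[i]|>C\sqrt u\log n\}<u\quad\text{for all $u\ge1$ and $y\in[-2,2]^n$ with }|\supp y|\le u.\label{E2}
\end{align}

Call step $k$ a \emph{repeat} if $j_k\in\{j_l:(k-R)_+\le l<k\}$. By \eqref{G2}, a step before $\tau$ is a repeat with conditional probability at most $C/\log n$. Since $2^u(C/\log n)^{u/20}\le e^{-u}$, w.o.p.
\begin{equation}\label{G3}
\text{any $u\ge\log^2n$ consecutive steps before $\tau$ contain at most $u/20$ repeats.}
\end{equation}

\subsection{Reduction to a bilinear form}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Replace $\phi_k(x)$ by 0 for $|x-x_0|>L\log n$. This changes $S$ by $o(1)$, and afterwards $\|\nabla\phi_k\|_\infty\le2/L$ and $\|\phi_k\|_\infty\le C\log n$. For an atom $v$ and a sign $\sigma$, define vectors
\begin{equation}\label{eq:ab}
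\begin{aligned}
a_k[i]&=\chi_k[i]\Big(\phi_k\big(\lambda_k[i]-2v\sigma s_k[i]\big)-(p_1*\phi_k)(\lambda_k[i])\Big),\\
b_k[i]&=\one\{\lambda_k[i]=-d,\ s_k[i]=\sigma\}.
\end{aligned}
\end{equation}
Atoms of $p_1$ differ by bounded multiples of $2h$, so $|a_k[i]|\le C/L$. Also $a_k[i]=0$ unless $|\lambda_k[i]-x_0|\le2L\log n$.

Flipping $j$ subtracts $2J[i,j]s_k[i]s_k[j]$ from the field of each $i\neq j$. By symmetry of $\mu$, the average of $a_k[i]$ over $v\sim\mu$ is zero. Hence, for $k<\tau$,
\[\langle\phi_k,\eta_k^\chi\rangle=\sum_{v,\sigma}b_k[j_k]\,(Z_va_k)[j_k]+O(\log n),\]
where the error comes from the flipped spin itself. These errors sum to $O(\ell\log n)\le\Lambda n^{1/4}\ell^{3/4}$. It remains to fix $(v,\sigma)$, write $Z=Z_v$, and bound the sum of
\[Y_k=\one\{k<\tau\}\,b_k[j_k]\,(Za_k)[j_k].\]

For $k<\tau$, the support of $a_k$ has size at most $\Lambda L\sqrt n$. Thus $|Y_k|\le\|a_k\|_1\le\Lambda\sqrt n$, and on $\cE$,
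\[\EE[Y_k^2\mid\cF_k]\le\frac{\|Z[\cC_k,\supp a_k]\|_\op^2\,\|a_k\|_2^2}{N_k}\le\frac{\Lambda}{\sqrt n}\cdot L\sqrt n\cdot\frac{\sqrt n}{L}=\Lambda\sqrt n.\]
All variables here are bounded by a power of $n$, so events of probability $n^{-\omega(1)}$ do not affect $L^2$ bounds. The martingale $\sum_{k\in I}(Y_k-\EE[Y_k\mid\cF_k])$ therefore has $L^2$ norm at most $\Lambda n^{1/4}\ell^{1/2}$. By Lemma~\ref{lem:mart}(a), it is at most $\Lambda(n^{1/4}\ell^{1/2}+\sqrt n)$ in absolute value w.o.p.

Finally, $\EE[Y_k\mid\cF_k]=\one\{k<\tau\}\,a_k^\top Zb_k/N_k$. The proposition now follows from the next lemma.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $\omega_k=\sqrt n/N_k$. W.o.p., $\big|\sum_{k\in I,\,k<\tau}\omega_k\,a_k^\top Zb_k\big|\le\Lambda(n\ell)^{3/4}$.
\end{lemma}

\subsection{A uniform bound over sequences of flips}

In this subsection, time is measured from the left end of $I$. We take a union bound over sequences of flips in which the initial fields are treated as free parameters. A related device is used in \cite{ABPW}. Let $m=\lceil\sqrt{n\ell}\log^2n\rceil$.

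\begin{definition}
A \emph{record} consists of
\begin{itemize}
\item a set $U\subseteq[n]$ with $|U|\le m$, and for each $i\in U$ a sign $s_0[i]$, a mark $\chi_0[i]$, and an integer $f_0[i]\in[-Mn,Mn]$;
\item a length $\ell'\le\ell$, and for each $0\le k<\ell'$ an index $j_k\in U$ and a weight $\omega_k\le C$ of the form $\sqrt n/N$ with $N\in[n]$;
\item disjoint sets $A,B\subseteq U$ and a residue $\zeta$ modulo 3.
\end{itemize}
Let $F$ be the set of indices whose first occurrence in $(j_k)$ is at a step $k\equiv\zeta\pmod 3$. We require that $F\cap(A\cup B)=\emptyset$. We also require that, among any $u\ge\log^2n$ consecutive terms of $(j_k)$, at most $u/20$ have occurred earlier in the sequence.
\end{definition}

There are at most $\exp(Cm\log n)$ records. A record determines $s_k$ and $\chi_k$ on $U$. Together with any matrix $J$, it defines for $i\in U$
\[f_k[i]=f_0[i]+\sum_{j\in U}J[i,j]\,(s_k[j]-s_0[j]),\qquad\lambda_k[i]=s_k[i]f_k[i].\]
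Formula \eqref{eq:ab} then gives vectors $a_k\in\RR^A$ and $b_k\in\RR^B$, and we set
\[W=\sum_{k<\ell'}\omega_k\,a_k^\top Z[A,B]\,b_k.\]
We say that $J$ \emph{fits} the record if $\cE$ holds and $\#\{i\in U:\lambda_k[i]=x\}\le C\sqrt n$ for all $k<\ell'$ and all $x$.

\begin{lemma}\label{lem:record}
For each record, $\PP[J\text{ fits it and }|W|>\Lambda(n\ell)^{3/4}]\le2\exp(-m\log^2n)$.
\end{lemma}
\begin{proof}
Condition on all couplings except those between $A\cup B$ and $F$. This fixes $Z[A,B]$. Reveal the remaining couplings in stages: for each $j\in F$, in order of first occurrence, reveal $J[A,j]$ and then $J[B,j]$. Let a bar denote conditional expectation at the start of the current stage. Different rows are conditionally independent, so
\begin{equation}\label{eq:Wbar}
\bar W=\sum_l\omega_l\,\bar a_l^\top Z[A,B]\,\bar b_l.
\end{equation}
Consider a stage belonging to a column $j$ that first occurs at step $k$. We include the initial conditional expectation as the case $k=-1$, with no column $j$. The terms with $l\le k$ are already determined. For $l>k$, put
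\[u=l-k,\qquad r=\max(L,\sqrt u).\]

{\bf Entrywise bounds:} Apart from column $j$, the unrevealed part of $f_l[i]$ has law $p_w$. Here $w<u$ counts the indices of $F$ that first occur in steps $k+1,\ldots,l-1$ and occur an odd number of times before step $l$. If $u-1\ge\log^2n$, the condition on repetitions gives
\[w\ge\frac{u-1}3-1-2\cdot\frac{u-1}{20}\ge\frac u5.\]
So in every case $1+w\ge u/\Lambda$.

As a function of $f_l[i]$, the entry $a_l[i]$ has supremum norm at most $C/L$ and $\ell^1$ norm at most $C\log n$. The entry $b_l[i]$ has $\ell^1$ norm at most 1. By Lemma~\ref{lem:kernel},
\[|\bar a_l[i]|\le\Lambda/r,\qquad|\bar b_l[i]|\le\Lambda/\sqrt u.\]
Changing $J[i,j]$ shifts $f_l[i]$ by a bounded multiple of $2h$. Let $\alpha_l[i]$ and $\beta_l[i]$ be the oscillations, over the possible values of $J[i,j]$, of the conditional expectations of $a_l[i]$ and $b_l[i]$ after that entry is revealed. The bounds on $\|\nabla p_w\|_\infty$ and $\|\nabla p_w\|_1$ give
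\[\alpha_l[i]\le\min\Big(\frac\Lambda u,\frac\Lambda{L\sqrt u}\Big)=\frac{\Lambda}{r\sqrt u},\qquad\beta_l[i]\le\frac\Lambda u.\]

{\bf Effective supports:} Define
\[A_l=\{i\in A:|s_l[i]\bar f_l[i]-x_0|\le4r\log n\},\qquad B_l=\{i\in B:|s_l[i]\bar f_l[i]+d|\le2\sqrt u\log n\}.\]
By \eqref{eq:tail}, the entries of $\bar a_l,\alpha_l$ outside $A_l$ and those of $\bar b_l,\beta_l$ outside $B_l$ are at most $n^{-10}$ in absolute value. They contribute $o(1)$ to the bounds below.

On each of $A$ and $B$, the difference $f_l-\bar f_l$ equals $Jy$ for some $y\in[-2,2]^n$ with $|\supp y|\le u$. Suppose that $J$ fits the record. Then \eqref{E2} and $u\le\sqrt{nu}$ give $|A_l|\le\Lambda r\sqrt n$ and $|B_l|\le\Lambda\sqrt{nu}$. With \eqref{E1}, this yields
\[\|Z[A_l,B_l]\|_\op\le\Lambda(r\sqrt n)^{1/2},\qquad\|\bar a_l\|_2\le\Lambda(\sqrt n/r)^{1/2},\qquad\|\bar b_l\|_2\le\Lambda(n/u)^{1/4}.\]
In particular, the initial value of \eqref{eq:Wbar} has absolute value at most
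\[\sum_{u\le\ell}\Lambda\sqrt n\,(n/u)^{1/4}\le\Lambda(n\ell)^{3/4}.\]

{\bf Martingale increments:} Revealing $J[A,j]$ leaves every $\bar b_l$ unchanged. The increment of $\bar W$ is therefore a sum over $i\in A$ of independent centered terms, with oscillations at most
\[\gamma[i]=\sum_{l>k}\omega_l\,\alpha_l[i]\,\big|(Z[A,B]\bar b_l)[i]\big|.\]
The vector $\gamma$ is known at the start of the stage. If $J$ fits the record, then
\[\|\gamma\|_2\le\sum_{u\le\ell}\frac{\Lambda}{r\sqrt u}\,(r\sqrt n)^{1/2}(n/u)^{1/4}\le\Lambda\sqrt n\sum_{u\le\ell}\frac1u\le\Lambda\sqrt n.\]
Revealing $J[B,j]$ is handled in the same way, and gives
\[\|\gamma\|_2\le\sum_{u\le\ell}\frac\Lambda u\,(r\sqrt n)^{1/2}(\sqrt n/r)^{1/2}\le\Lambda\sqrt n.\]
There are at most $2\ell$ stages, so the squared oscillations sum to at most $V=\Lambda n\ell$ whenever $J$ fits. Apply Lemma~\ref{lem:mart}(b), entry by entry, with $z=\sqrt{Vm}\log n\le\Lambda(n\ell)^{3/4}$.
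\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
By Lemma~\ref{lem:record}, w.o.p.\ every record that $J$ fits has $|W|\le\Lambda(n\ell)^{3/4}$. Assume this, together with $\cE$ and \eqref{G3}. Consider the actual steps of $I$ that precede $\tau$. Let $U$ consist of the indices flipped in these steps and the indices at which some $a_k$ or $b_k$ is non-zero.

To bound $|U|$, apply \eqref{E2} to the increment of $s$ over each dyadic subinterval of these steps. In total, at most $C\ell\log n$ indices are exceptional. For any other unflipped index, summing a geometric series gives $|\lambda_k[i]-\lambda_0[i]|\le C\sqrt\ell\log n$ for all $k$. Since $L\le\sqrt\ell$, such an index lies in $U$ only if $\lambda_0[i]$ is within $C\sqrt\ell\log n$ of $x_0$ or of $-d$. Hence $|U|\le C\sqrt{n\ell}\log n\le m$, by \eqref{G1}.

Color each flipped index by the step of its first flip modulo 3, and give the rest of $U$ color 0. Split the bilinear form according to the colors of its row and column indices. For two distinct colors, let $A,B$ be their classes and let $\zeta$ be the third color. With the actual flips, weights, signs and marks, and with $f_0=Js_0$, this is a record that $J$ fits. The corresponding part of the form equals its $W$.

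For two equal colors we use the usual decoupling identity. Since $Z$ has zero diagonal, this part is 4 times the average of $W$ over all partitions $A\sqcup B$ of the color class, with $\zeta$ any other color. Summing the nine parts proves the lemma.
\end{proof}

\section{Smoothing over short times}\label{app:short}

We show that all exceptional short sequences of flips must use many spins from one small set. The device of bounding a maximal family of nearly disjoint bad events goes back to Erd\H os and Tetali \cite{ET}.

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Let $g=\lceil\log n\rceil$. A \emph{snapshot} is a set $U\subseteq[n]$ together with signs $s[i]$ and integers $\lambda[i]\in[x-2Mt,x+2Mt]$ for $i\in U$, where no value of $\lambda$ is taken more than $C\sqrt n$ times. There are at most $\exp(Ct\sqrt n\log n)$ snapshots. A \emph{move} is a vector $y\in\{0,\pm2\}^n$ whose support has size $t'\in[t-2g,t]$ with $t'\equiv t\pmod2$. Define
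\[\Phi(y)=\#\{i\in U\setminus\supp y:\ \lambda[i]+s[i](Jy)[i]=x\}-\sum_{i\in U}p_t(x-\lambda[i]).\]
Call $y$ \emph{bad} if $|\Phi(y)|>\Lambda\sqrt{n/t}$, for a sufficiently large exponent in $\Lambda$. A \emph{chain} is a sequence of moves $y_1,\ldots,y_{t^3}$ in which each $y_m$ has at most $g$ support points in $Q_m=\bigcup_{m'<m}\supp y_{m'}$.

{\bf No chain consists of bad moves:} Fix a snapshot and a chain. Condition on the columns of $J$ indexed by $Q_m$, which determine $\Phi(y_{m'})$ for all $m'<m$. For $i\in U\setminus Q_{m+1}$, the indicators counted in $\Phi(y_m)$ are then independent. Their probabilities are $p_w(x-\lambda[i]-z_i)$, where
\[w=|\supp y_m\setminus Q_m|\ge t-3g,\qquad z_i\in\supp p_{t'-w}.\]
On the other hand, $p_t(x-\lambda[i])$ is the average of $p_w(x-\lambda[i]-z)$ over $z\sim p_{t-w}$. Since $t\equiv t'\pmod2$, Lemma~\ref{lem:kernel} shows that $z\equiv z_i\pmod{2h}$. Both have absolute value at most $6Mg$. Therefore
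\[\sum_{i\in U\setminus Q_{m+1}}\big|p_w(x-\lambda[i]-z_i)-p_t(x-\lambda[i])\big|\le Cg\sqrt n\,\|\nabla p_w\|_1\le\Lambda\sqrt{n/t}.\]
The indices in $Q_{m+1}$ contribute at most $t^4$ to $|\Phi(y_m)|$. For large $\kappa_0$, the independent indicators have total mean at most $C\sqrt n$. By Lemma~\ref{lem:mart}(a), their sum deviates from its mean by $\sqrt{n/t}$ with probability at most $2\exp(-c\sqrt n/t)$. This bounds the conditional probability that $y_m$ is bad.

All moves of the chain are thus bad with probability at most $\exp(-c\,t^2\sqrt n)$. There are at most $(2n+1)^{t^4}$ chains. So w.o.p.\ no snapshot has a chain of bad moves. On this event, selecting bad moves greedily produces for each snapshot a set $Q$, with $|Q|\le t^4$, such that every bad move has more than $g$ support points in $Q$.

{\bf The search avoids bad moves:} On $\{k-t<\tau\}$, take the snapshot formed at time $k-t$ by the marked spins whose fields lie within $2Mt$ of $x$. Its set $Q$ can be chosen $\cF_{k-t}$-measurably. Consider those of the next $t$ steps that precede $\tau$. Each flips an index in $Q$, or one already flipped in these steps, with conditional probability at most $Ct^4/\sqrt n$. This happens more than $g$ times with probability at most $(Ct^5/\sqrt n)^g=n^{-\omega(1)}$.

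Otherwise, if $k\le\tau$, the vector $y=s_k-s_{k-t}$ is a move with at most $g$ support points in $Q$, so it is not bad. The difference $\rho_k^\chi(x)-p_t*\rho^\chi_{k-t}(x)$ agrees with $\Phi(y)$ except for the contribution of the flipped spins, which is $O(t)$.
\end{proof}

\section{Entropy production}\label{app:entropy}

Both here and in Appendix~\ref{app:end}, we apply Proposition~\ref{prop:noise} to \eqref{eq:duhamel} as follows. Fix $k$ and $x$, and let $r\le R$ be a power of 2. For the steps $l$ with $r\le k-l<2r$, Lemma~\ref{lem:kernel} shows that $\phi_l=c\sqrt r\,p_{k-1-l}(x-\cdot)$ satisfies \eqref{eq:test} with $L=\sqrt r$ and $x_0=x$. Hence the sum $D_r$ of $p_{k-1-l}*\eta_l^\chi(x)$ over any deterministic interval of such $l$ satisfies
\begin{equation}\label{eq:dyadic}
\|D_r\|_{L^2}\le\Lambda(nr)^{1/4},\qquad|D_r|\le\Lambda\big((nr)^{1/4}+\sqrt{n/r}\big)\text{ w.o.p.}
\end{equation}

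Define $\tilde\rho_0=\rho_0$ and $\tilde\rho_{k+1}=p_1*\tilde\rho_k+\eta_k$. Then $\tilde\rho_k=\rho_k$ for $k\le\tau$, and $\tilde\rho$ satisfies \eqref{eq:duhamel} at all times. For a random function $f$ on $\ZZ$, write $\nn f=\sup_x\|f(x)\|_{L^2}$. For deterministic $q$, we have $\nn{q*f}\le\|q\|_1\nn f$.

Let $\iota=1$ if $(h,d)=(2,1)$, and $\iota=0$ otherwise. In each of the three cases for $(h,d)$, the support of $p_\iota$ lies in $2d+2h\ZZ$. Set
\[V_k=\tilde\rho_{k+\iota}(d)-\tilde\rho_k(-d).\]

\begin{lemma}\label{lem:holder}
Let $1\le\ell\le R$ and $k\ge0$.
\begin{enumerate}[(a)]
\item If $\ell$ is even, then $\nn{\tilde\rho_{k+\ell}-\tilde\rho_k}\le\Lambda(nt)^{1/4}\ell^{1/4}$.
\item For any deterministic $G\subseteq[k,k+\ell)$, we have $\|\sum_{m\in G}V_m\|_{L^2}\le\Lambda(nt)^{1/4}\ell^{3/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing \eqref{eq:dyadic} over $r\le\ell$ gives
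\begin{equation}\label{eq:step}
\nn{\tilde\rho_{k+\ell}-p_\ell*\tilde\rho_k}\le\Lambda(n\ell)^{1/4}.
\end{equation}
By \eqref{eq:init}, $\nn{\rho_0-n\pi}\le\Lambda n^{1/4}$. Also $\nn{\tilde\rho_k}\le C\sqrt n$ for all $k$. Indeed, \eqref{G1} applies before $\tau$, the step leading to time $\tau$ moves each unflipped field by at most $2M$, and after $\tau$ we only convolve. The case $\tau=0$ is covered by \eqref{eq:init}.

We claim that
\begin{equation}\label{eq:grad}
\nn{\nabla p_u*\tilde\rho_k}\le\Lambda(nt)^{1/4}(1+u)^{-1/4}\qquad\text{for }0\le u\le R.
\end{equation}
Let $r_0=0$ and $r_{i+1}=\min(2^i,k,R)$, and stop upon reaching $r_*=\min(k,R)$. Then
\[\tilde\rho_k=\sum_ip_{r_i}*\big(\tilde\rho_{k-r_i}-p_{r_{i+1}-r_i}*\tilde\rho_{k-r_{i+1}}\big)+p_{r_*}*\tilde\rho_{k-r_*}.\]
By \eqref{eq:step} and Lemma~\ref{lem:kernel}, each of the $O(\log n)$ terms in the sum contributes at most
\[\Lambda n^{1/4}(1+r_i)^{1/4}(1+u+r_i)^{-1/2}\le\Lambda n^{1/4}(1+u)^{-1/4}.\]
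If $r_*=R$, the last term contributes at most $\Lambda\sqrt{n/R}\le\Lambda\sqrt t\le\Lambda(nt/R)^{1/4}$. If $r_*=k$, it contributes at most $n\|\nabla\pi\|_\infty+\Lambda n^{1/4}(1+u)^{-1/2}$, and $n\|\nabla\pi\|_\infty\le C$. This proves \eqref{eq:grad}.

For (a), the law $p_2$ is symmetric and supported on $2h\ZZ$. So $p_{u+2}-p_u$ is a fixed finite linear combination of translates of $\nabla^2p_u=\nabla p_{\lfloor u/2\rfloor}*\nabla p_{\lceil u/2\rceil}$. By \eqref{eq:grad} and Lemma~\ref{lem:kernel},
\[\nn{(p_{u+2}-p_u)*\tilde\rho_k}\le\Lambda(nt)^{1/4}(1+u)^{-3/4}.\]
Sum over even $u<\ell$ and add \eqref{eq:step}.

For (b), let $\psi_u(y)=p_{u+\iota}(d-y)-p_u(-d-y)$ for $u\ge0$, and let $\psi_{-1}=\iota\one_{\{d\}}$. By the choice of $\iota$, the function $\psi_u$ with $u\ge0$ is a fixed finite linear combination of translates of $\nabla p_u$. By \eqref{eq:duhamel},
\[V_m=\langle\psi_{m-k},\tilde\rho_k\rangle+\sum_{l=k}^m\langle\psi_{m-1-l},\eta_l\rangle.\]
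By \eqref{eq:grad}, the first terms sum over $m\in G$ to at most $\Lambda(nt)^{1/4}\ell^{3/4}$ in $L^2$. For the remaining terms, fix a power of two $r\le\ell$ and set
\[\phi_l=c\sum_{m\in G:\ r\le m+1-l<2r}\psi_{m-1-l},\qquad k\le l<k+\ell.\]
There are at most $r$ summands, each with $\|\nabla\psi_{m-1-l}\|_\infty\le Cr^{-3/2}$. Together with \eqref{eq:tail}, this gives \eqref{eq:test} with $L=\sqrt r$ and $x_0=0$. Proposition~\ref{prop:noise} bounds the contribution of this $r$ by $\Lambda n^{1/4}\ell^{3/4}$. Summing over $r$ proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Let $k<\tau$. Replacing $\rho_{l+1}(d)$ by $\rho_{l+\iota}(d)$ in the definition of $X_k$ changes it by at most $|\log(\rho_k(d)/\rho_0(d))|\le C$. Since $\log y\le y-1$,
\[X_k\le C+\sum_{l<k}V_l/N_l.\]
Divide time into consecutive windows of $R$ steps. Each summand is at most $C$, so the last, incomplete window contributes at most $CR$.

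In a complete window, let $G_0$ be the set of its even steps, or the set of its odd steps. Halve $G_0$ repeatedly down to singletons, and write $G'$ for the parent of a block $G$. For $l\in G_0$,
\[\frac1{N_l}=\frac1{N_{\min G_0}}+\sum_{G\ni l,\ G\ne G_0}\Big(\frac1{N_{\min G}}-\frac1{N_{\min G'}}\Big).\]
As $N_l\ge c\sqrt n$, the contribution of $G_0$ is at most
\begin{equation}\label{eq:young}
\frac C{\sqrt n}\Big|\sum_{l\in G_0}V_l\Big|+\frac Cn\sum_{G\ne G_0}\big|\tilde\rho_{\min G}(-d)-\tilde\rho_{\min G'}(-d)\big|\cdot\Big|\sum_{l\in G}V_l\Big|.
\end{equation}
This non-negative variable is defined whether or not the window precedes $\tau$.

There are $R/\ell$ blocks with $\ell/2$ elements, and each has $\min G-\min G'\in\{0,\ell\}$. By Lemma~\ref{lem:holder} and Cauchy--Schwarz, the mean of \eqref{eq:young} is at most
\[\frac{\Lambda(nt)^{1/4}R^{3/4}}{\sqrt n}+\sum_{\text{dyadic }\ell\le R}\frac R\ell\cdot\frac{\Lambda\sqrt{nt}\;\ell}{n}\le\Lambda\sqrt R,\]
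where we used $Rt\le n$. There are at most $K/R\le\sqrt R$ complete windows, and the proposition follows.
\end{proof}

\section{Concluding the proof}\label{app:end}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\cB$ be the set of pairs $(J,s)$ with
\[\|p_R*(\rho(s)-n\pi)\|_\infty>\frac{\sqrt n}{2\log n}.\]
Apply Lemma~\ref{lem:one} to the translates of $p_R$. Only $O(n)$ of them are relevant, and $\sqrt{nR}\ge R\sqrt t$. Thus
\[\PP[(J,s_0)\in\cB]\le Cn\exp(-cR\sqrt t/\log^2n).\]
By Proposition~\ref{prop:entropy} and Markov's inequality, $\max_{k<\tau}X_k\le z:=\Lambda R\log n$ with probability $1-o(1)$. For large $\kappa_0$, both $z=o(R\sqrt t/\log^2n)$ and $z=o(n/\log n)$. Lemma~\ref{lem:reversal} then shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:avoid}
(J,s_k)\notin\cB\cup\cB_n\quad\text{for all }k<\tau.
\end{equation}

Next, let $t\le k\le K$ and $k_0=(k-R)_+$, and consider either kind of marks. By \eqref{eq:duhamel}, if $k\le\tau$,
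\[p_t*\rho^\chi_{k-t}-p_{k-k_0}*\rho_{k_0}^\chi=\sum_{l=k_0}^{k-t-1}p_{k-1-l}*\eta^\chi_l.\]
Only the scales $t/2\le r\le R$ of \eqref{eq:dyadic} occur in this sum, and $(nR)^{1/4}\le\sqrt n\,t^{-1/4}$. Combine this with Proposition~\ref{prop:short} and a union bound over $k$ and the $O(n)$ relevant values of $x$. W.o.p., for all such $k\le\tau$,
\begin{equation}\label{eq:heat}
\|\rho_k^\chi-p_{k-k_0}*\rho^\chi_{k_0}\|_\infty\le\Lambda\sqrt n\,t^{-1/4}.
\end{equation}

Assume \eqref{eq:avoid}, \eqref{eq:heat}, \eqref{eq:init} and \eqref{eq:ball}, and suppose that $k=\tau\le K$. We show that \eqref{G1} and \eqref{G2} both hold at time $k$, which is a contradiction.
\begin{itemize}
\item If $k<t$, then \eqref{G1} follows from \eqref{eq:ball}, and \eqref{G2} is trivial.
\item If $k\ge t$, the second kind of marks has $\rho^\chi_{k_0}=0$. So \eqref{eq:heat} gives \eqref{G2} for large $\kappa_0$.
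\item If $k\ge t$, we also have $\|p_{k-k_0}*(\rho_{k_0}-n\pi)\|_\infty\le\sqrt n/(2\log n)$. This follows from \eqref{eq:init} if $k_0=0$, and from \eqref{eq:avoid} otherwise. Moreover, $n\|p_{k-k_0}*\pi-\pi\|_\infty\le C\sqrt R$ by Lemma~\ref{lem:kernel}. So \eqref{eq:heat} gives \eqref{G1} for large $\kappa_0$.
\end{itemize}
Hence $\tau=K+1$ with probability $1-o(1)$. Since $K\ge n^{3/2}(\log n)^{-2\kappa_0}$, the theorem holds with $\kappa=2\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The lower bound is contained in Theorem~\ref{thm:local}. Each step lowers $H$ by at least 2, and $|H|\le n\|J\|_\op/2$. So $T\le n\|J\|_\op/2\le Cn^{3/2}$ w.o.p., by Lemma~\ref{lem:sub}.
\end{proof}

\section{Auxiliary lemmas}\label{app:aux}

\begin{lemma}[Martingale inequalities]\label{lem:mart}
Let $\xi_1,\ldots,\xi_N$ be martingale differences, and let $z,V>0$.
\begin{enumerate}[(a)]
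\item If $|\xi_k|\le b$ and $v_k$ is the conditional variance of $\xi_k$, then
\[\PP\Big[\Big|\sum\xi_k\Big|\ge z,\ \sum v_k\le V\Big]\le2\exp\Big({-}\frac{z^2}{2V+2bz}\Big).\]
\item If, given the past, $\xi_k$ lies in an interval of predictable length $\gamma_k$, then
\[\PP\Big[\Big|\sum\xi_k\Big|\ge z,\ \sum\gamma_k^2\le V\Big]\le2\exp(-2z^2/V).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Freedman's inequality \cite{Freedman}. For (b), Hoeffding's lemma \cite{Hoeffding} shows that $\exp(\theta\sum\xi_k-\theta^2\sum\gamma_k^2/8)$ is a supermartingale. Take $\theta=\pm4z/V$.
\end{proof}

\begin{lemma}[Random walk kernels]\label{lem:kernel}
Let $q_u$ be the law of a sum of $u$ independent samples from $\mu$. Let $0\le u\le n$ and $\nu\in\{0,1,2\}$.
\begin{enumerate}[(a)]
\item The support of $p_u$ lies in a coset of $2h\ZZ$ that depends only on the parity of $u$. For even $u$, this coset is $2h\ZZ$.
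\item $\|q_u\|_\infty\le C(1+u)^{-1/2}$ and $\|q_u(\cdot+h)-q_u\|_\infty\le C(1+u)^{-1}$.
\item $\|\nabla^\nu p_u\|_\infty\le C(1+u)^{-(\nu+1)/2}$ and $\|\nabla^\nu p_u\|_1\le\Lambda(1+u)^{-\nu/2}$. For $u\ge1$,
\begin{equation}\label{eq:tail}
\sum_{|x|>y}p_u(x)\le2\exp\big({-}y^2/(8M^2u)\big).
\end{equation}
\item $\pi(\pm d)\ge c/\sqrt n$ and $\|p_u*\pi-\pi\|_\infty\le C\sqrt u/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differences of atoms generate a subgroup of $\ZZ$ that contains twice each atom, and hence contains $2\ZZ$. It equals $2\ZZ$ exactly when all atoms are odd, so it is $h\ZZ$. This gives (a).

It also follows that $|\hat\mu(\theta)|\le\exp(-c\,\delta(\theta)^2)$, where $\delta(\theta)$ is the distance from $\theta$ to $(2\pi/h)\ZZ$. Since $|e^{\mathrm{i}h\theta}-1|\le h\,\delta(\theta)$, Fourier inversion bounds the $\nu$-th difference of $q_u$ with step $h$ by $C(1+u)^{-(\nu+1)/2}$. As $p_u(2x)=q_u(x)$, this gives (b) and the supremum bounds in (c). The tail bound \eqref{eq:tail} is Lemma~\ref{lem:mart}(b). The $\ell^1$ bounds follow by splitting at $|x|=\sqrt{1+u}\log n$.

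For (d), we have $\pm d\equiv(n-1)M\pmod h$, so the first bound is the lattice local limit theorem \cite[Chapter VII]{Petrov}. The second follows from (b), since $p_u$ is supported on multiples of $h$ and has first absolute moment at most $C\sqrt u$.
\end{proof}

\begin{lemma}[Submatrices]\label{lem:sub}
W.o.p., \eqref{E1} and \eqref{E2} hold, and $\|J\|_\op\le C\sqrt n$.
\end{lemma}
\begin{proof}
For unit vectors $x,y$, Lemma~\ref{lem:mart}(b) gives $\PP[|x^\top Z_vy|\ge z]\le2e^{-z^2}$. Let $m=|A|+|B|$. Using $\frac14$-nets of the unit spheres of $\RR^A$ and $\RR^B$,
\[\PP[\|Z_v[A,B]\|_\op\ge2z]\le2\cdot9^me^{-z^2}.\]
There are at most $(2n)^m$ pairs $(A,B)$ of total size $m$, so $2z=\sqrt m\log n$ gives \eqref{E1}. Since $J=\sum_vvZ_v$, taking $A=B=[n]$ and $z=C\sqrt n$ bounds $\|J\|_\op$.

If \eqref{E2} failed, a set $A$ of $u$ exceptional indices would satisfy $\|(Jy)[A]\|_2>Cu\log n$. For large $C$ this contradicts \eqref{E1}, because $\|y\|_2\le2\sqrt u$.
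\end{proof}

\begin{lemma}[A fixed configuration]\label{lem:one}
Fix $s$, a function $\psi\ge0$ with $\|\psi\|_1\le1$, and $0<y\le\sqrt n$. Then
\[\PP\big[|\langle\psi,\rho(s)-n\pi\rangle|>y\big]\le8\exp\Big({-}\frac{cy^2}{1+\sqrt n\|\psi\|_\infty}\Big).\]
Consequently, w.o.p.,
\begin{align}
\|\rho_0-n\pi\|_\infty&\le n^{1/4}\log n,\label{eq:init}\\
\|\rho(s)-n\pi\|_\infty&\le\sqrt n/\log n\quad\text{for all $s$ within Hamming distance $t$ of $s_0$.}\label{eq:ball}
\end{align}
\end{lemma}
\begin{proof}
By symmetry of $\mu$, we may take all spins equal to 1. Split $[n]$ into two halves, and let $A$ be one of them. Given $J[A,A]$, the variables $\psi(\lambda(s)[i])$ for $i\in A$ are independent. Their conditional means are
\[(\psi*q_{n-|A|})\Big(\sum_{j\in A}J[i,j]\Big)\le C/\sqrt n.\]
Their variances therefore sum to at most $C\sqrt n\|\psi\|_\infty$. By Lemma~\ref{lem:mart}(a), their sum deviates from its conditional mean by $y/4$ with probability at most $2\exp(-cy^2/(\sqrt n\|\psi\|_\infty))$.

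By Lemma~\ref{lem:kernel}(b), changing one coupling inside $A$ changes this conditional mean by at most $C/n$. By Lemma~\ref{lem:mart}(b), it deviates from its expectation by $y/4$ with probability at most $2\exp(-cy^2)$. Adding the two halves proves the first claim.

For \eqref{eq:init} and \eqref{eq:ball}, take $\psi=\one_{\{x\}}$. Use a union bound over $|x|\le Mn$, and over at most $(n+1)^t$ configurations.
\end{proof}

\end{document}
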